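\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\mI}{m_{\mathrm{I}}}
\newcommand{\mII}{m_{\mathrm{II}}}
\DeclareMathOperator{\shc}{shc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcoth}{arcoth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bound states of the 2+1 fermionic trimer]{The exact number of bound states of the 2+1 fermionic trimer with contact interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the bound states of two identical fermions of unit mass and a third particle of mass $m$, coupled in three dimensions by an attractive interaction of zero range. The count covers every $m$ above the stability threshold $m^*$. There are two critical masses, with $8.171<1/m_1<8.174$ and $12.912<1/m_2<12.919$. The discrete spectrum is empty for $m\geqslant m_1$, consists of one eigenvalue for $m_2\leqslant m<m_1$, and consists of two eigenvalues for $m^*<m<m_2$. Each eigenvalue has multiplicity three. This proves the picture found numerically by Kartavtsev and Malykh. We also show that the ground state energy stays bounded as $m\downarrow m^*$.
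\end{abstract}

\maketitle

\section{Introduction}

The 2+1 fermionic trimer consists of two identical fermions of unit mass and a third particle of mass $m$, moving in three dimensions with a two-body interaction of zero range. When $m$ exceeds the threshold $m^*\approx(13.607)^{-1}$, it is described by the lower semi-bounded Hamiltonian $H_\alpha$ of Correggi, Dell'Antonio, Finco, Michelangeli, and Teta \cite{CDFMT}. For $\alpha<0$ a fermion and the third particle can form a dimer. We ask how many three-body states lie below the dimer energy.

The expected answer is due to Kartavtsev and Malykh \cite{KM07}. They solved truncated systems of hyper-radial equations numerically and extrapolated in the number of channels. They found a first level appearing at $1/m\approx8.17260$, a second one at $1/m\approx12.91743$, and no further level for $m>m^*$. Related numerical studies are \cite{ENU,MS}.

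Much less has been proved. Becker, Michelangeli, and Ottolini \cite{BMO} showed that the discrete spectrum is finite and has angular momentum one. They also showed that it is non-empty for $1/m>8.587$ and empty for $1/m<2.617$. Kartavtsev and Malykh \cite{KM22} then extended the region without binding to $1/m\leqslant5.26$, by means of an adiabatic lower bound. These results leave the range $5.26<1/m<8.587$ undecided. To our knowledge, there is also no proof that a second level exists, or that a third one does not.

In this work we settle these questions. We determine the number of eigenvalues and their multiplicity for every $m>m^*$, and we enclose both critical masses in intervals of relative length below $6\cdot10^{-4}$. We also obtain a lower bound on $H_\alpha$ that is uniform in $m$.

The starting point is an explicit diagonalisation of the charge operator at negative energy in the sector $\ell=1$. For bosons with $\ell=0$, the analogous hyperbolic change of variable leads to a convolution operator; see Gogolin, Mora, and Egger \cite{GME}. The resulting difference equation in the spectral variable also has a bosonic precursor, in the work of Macek, Ovchinnikov, and Gasaneo \cite{MOG}. Our main new tool is an inequality that bounds the difference operator from below by a Sturm--Liouville operator, and it excludes a third level. The critical masses are then located by the Kato--Temple method \cite{Kato}. This last step uses two explicit trial functions, evaluated at 22 points each, and a proved bound on the quadrature error.

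Section \ref{sec:setting} contains the model and the statements. Section \ref{sec:red} reduces the problem to the half-line. The lower bound is proved in Section \ref{sec:lower}, and the eigenvalues are counted in Sections \ref{sec:two}--\ref{sec:crit}.

\medskip
\textbf{Notation.} We write $\R^+=(0,+\infty)$ and $\shc z=(\sinh z)/z$. A hat denotes the unitary Fourier transform. For a bounded self-adjoint operator $B$, we denote by $n_-(B)$ the supremum of the dimensions of the subspaces on which its form is negative definite. Statements of \cite{BMO} are numbered as in the arXiv version.

\section{Setting and main results}\label{sec:setting}

The Hilbert space consists of the functions in $L^2(\R^3\times\R^3)$ that are anti-symmetric in the two variables. Set
\[
\mu:=\frac{2}{m+1},\qquad \nu:=1-\frac{\mu^2}{4},\qquad H_{\mathrm{free}}:=-\Delta_{x_1}-\Delta_{x_2}-\mu\,\nabla_{x_1}\!\cdot\nabla_{x_2}.
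\]
For $\lambda>0$ and a charge $\xi\in H^{1/2}(\R^3)$, define
\begin{align*}
\widehat{u_\xi^\lambda}(p,q)&:=\frac{\widehat\xi(p)-\widehat\xi(q)}{p^2+q^2+\mu\, p\cdot q+\lambda},\\
\widehat{T_\lambda\xi}(p)&:=2\pi^2\sqrt{\nu p^2+\lambda}\;\widehat\xi(p)+\int_{\R^3}\frac{\widehat\xi(q)\,\ud q}{p^2+q^2+\mu\, p\cdot q+\lambda}.
\end{align*}
The charge operator $T_\lambda$ is bounded from $H^{1/2}(\R^3)$ to $H^{-1/2}(\R^3)$ and commutes with rotations. The function
\[
\Lambda(m):=\frac2\pi(m+1)^2\Big(\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{m+1}\Big)
\]
is strictly decreasing, and $m^*$ is defined by $\Lambda(m^*)=1$.

For $m>m^*$, the domain of $H_\alpha$ consists of the functions $g=F+u^\lambda_\xi$, with $F\in H^2(\R^6)$ anti-symmetric and $\xi,(T_\lambda+\alpha)\xi\in H^{1/2}(\R^3)$, that satisfy
\[
\int_{\R^3}\widehat F(p,q)\,\ud q=\widehat{T_\lambda\xi}(p)+\alpha\,\widehat\xi(p).
\]
The action is $(H_\alpha+\lambda)g=(H_{\mathrm{free}}+\lambda)F$. The operator does not depend on $\lambda$ \cite[Sec.~3]{BMO}. It has no discrete spectrum when $\alpha\geqslant0$, so we assume throughout that
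\[
m>m^*,\qquad\alpha<0,\qquad E_0:=\frac{\alpha^2}{4\pi^4}.
\]
We use the following facts from \cite{CDFMT} and \cite[Theorems 2.1, 2.3, 2.5(i), and Lemma 6.1]{BMO}.

\begin{theorem}[Known properties]\label{thm:known}\
\begin{itemize}
\item[(i)] $H_\alpha$ is self-adjoint and bounded below, and $\sigma_{\mathrm{ess}}(H_\alpha)=[-E_0,+\infty)$.
\item[(ii)] For $\lambda>E_0$, the map $\xi\mapsto u_\xi^\lambda$ is a bijection from the space of solutions $\xi\in H^{1/2}(\R^3)$ of $(T_\lambda+\alpha)\xi=0$ onto $\ker(H_\alpha+\lambda)$.
\item[(iii)] All such solutions $\xi$ have angular momentum $\ell=1$.
\end{itemize}
\end{theorem}

Our first result describes the discrete spectrum in the whole stable regime.

\begin{theorem}[Exact number of eigenvalues]\label{thm:main}
There are masses $m_1>m_2>m^*$, independent of $\alpha<0$, with
\begin{equation}\label{eq:encl}
8.171<\frac1{m_1}<8.174,\qquad 12.912<\frac1{m_2}<12.919,
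\end{equation}
for which the following holds.
\begin{itemize}
\item[(i)] If $m\geqslant m_1$, then $\sigma_{\mathrm{disc}}(H_\alpha)$ is empty.
\item[(ii)] If $m_2\leqslant m<m_1$, then $\sigma_{\mathrm{disc}}(H_\alpha)$ consists of exactly one eigenvalue.
\item[(iii)] If $m^*<m<m_2$, then $\sigma_{\mathrm{disc}}(H_\alpha)$ consists of exactly two eigenvalues.
\end{itemize}
Each of these eigenvalues has multiplicity three.
\end{theorem}

Thus the separate thresholds for existence and non-existence in \cite[Theorem 2.5]{BMO} and \cite{KM22} are replaced by the single sharp threshold $m_1$. The numerical values of \cite{KM07} lie in the intervals \eqref{eq:encl}, but they are not used in the proof.

Our second result concerns the depth of the spectrum. The bound $H_\alpha\geqslant-E_0/(1-\Lambda(m)^2)$ of \cite{BMO} diverges as $m\downarrow m^*$, whereas the ground state energy does not.

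\begin{theorem}[Uniform lower bound]\label{thm:lower}
For all $m>m^*$ and $\alpha<0$ one has $H_\alpha\geqslant-7.31\,E_0$.
\end{theorem}

The constant is not optimal. The limit of the ground state energy computed in \cite{KM07} is about $-5.895\,E_0$.

\section{Reduction to the half-line}\label{sec:red}

Define $\omega\in(0,\frac\pi2)$ by $\sin\omega=1/(m+1)$, and set $\delta:=\frac\pi2-\omega$. Then
\[
\mu=2\sin\omega,\qquad\nu=\cos^2\omega,\qquad\Lambda=\frac2\pi\,\frac{\tan\omega-\omega}{\sin^2\omega}.
\]
At $\omega=\frac65$ one has $\Lambda>1.005$. Hence $m>m^*$ implies $\omega<\frac65$.

On $L^2(\R^+)$, let $V$ be the multiplication by $\sech x$. Let $\cK$ be the integral operator with the strictly positive kernel
\begin{equation}\label{eq:kernel}
\cK(x,x'):=\frac{Q_1(z)}{\pi\sin\omega\cos\omega},\qquad z=\frac{\sinh^2x+\sinh^2x'+\cos^2\omega}{2\sin\omega\,\sinh x\,\sinh x'},
\end{equation}
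where
\[
Q_1(z):=-\frac12\int_{-1}^1\frac{y\,\ud y}{z+y}=\int_0^1\frac{y^2\,\ud y}{z^2-y^2}=z\arcoth z-1\qquad(z>1).
\]

\begin{lemma}\label{lem:red}
Let $\lambda>E_0$ and $\varepsilon:=\sqrt{E_0/\lambda}$. Then
\[
\dim\ker(H_\alpha+\lambda)=3\dim\ker(1-\cK-\varepsilon V).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known} it is enough to consider $\widehat\xi(p)=f(|p|)Y_{1,M}(p/|p|)$ for each $M\in\{-1,0,1\}$. Integration over the angles gives
\begin{multline*}
\langle\xi,T_\lambda\xi\rangle=2\pi^2\int_0^\infty r^2\sqrt{\nu r^2+\lambda}\,|f(r)|^2\,\ud r\\
+2\pi\int_0^\infty\!\!\int_0^\infty r^2r'^2\,\overline{f(r)}f(r')\int_{-1}^1\frac{y\,\ud y}{r^2+r'^2+\mu rr'y+\lambda}\,\ud r\,\ud r'.
\end{multline*}
Put $r=\sqrt{\lambda/\nu}\,\sinh x$ and $w(x):=f(r)\sinh x\cosh x$. The map $\xi\mapsto w$ is an isomorphism from this sector of $H^{1/2}(\R^3)$ onto $L^2(\R^+)$, and
\[
\langle\xi,(T_\lambda+\alpha)\xi\rangle=2\pi^2\sqrt\lambda\,(\lambda/\nu)^{3/2}\,\langle w,(1-\cK-\varepsilon V)w\rangle .
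\]
The claim follows by polarisation.
\end{proof}

The operator $S:=-\frac{\ud^2}{\ud x^2}+\frac2{\sinh^2x}$ is essentially self-adjoint on $C_c^\infty(\R^+)$. Its eigenfunction expansion is
\[
\widetilde w(s):=\sqrt{\frac2\pi}\int_0^\infty w(x)e_s(x)\,\ud x,\qquad e_s(x):=\coth x\,\sin sx-s\cos sx .
\]
This means that $w\mapsto\widetilde w$ extends to a unitary map from $L^2(\R^+)$ onto $L^2(\R^+,\frac{\ud s}{1+s^2})$, under which $S$ becomes the multiplication by $s^2$. It is the Jacobi transform with indices $(\frac32,-\frac12)$; see \cite[Sec.~2]{Koo}.

For $w\in C_c^\infty(\R^+)$ the function $\widetilde w$ is entire and odd, vanishes at $\pm\ii$, and decays rapidly on horizontal strips. Moreover,
\begin{equation}\label{eq:L}
(w\cosh x)^\sim=L\widetilde w,\qquad (Lh)(s):=\frac{s+\ii}{2s}\,h(s-\ii)+\frac{s-\ii}{2s}\,h(s+\ii).
\end{equation}
Indeed, $(\coth x\mp1)e^{\pm x}=1/\sinh x$. Therefore $L$, acting in the variable $s$, multiplies $(\coth x\mp\ii s)e^{\pm\ii sx}$ by $\cosh x$.

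\begin{proposition}[Diagonalisation]\label{prop:diag}
One has $(\cK w)^\sim=K\widetilde w$, where
\begin{equation}\label{eq:K}
K(s):=\frac{1}{\cos\omega\,\sin^2\omega}\int_0^\omega\frac{\sin t\,\sinh ts}{\sinh\frac{\pi s}2}\,\ud t
=\frac{s\tan\omega\cosh\omega s-\sinh\omega s}{\sin^2\omega\,(1+s^2)\sinh\frac{\pi s}2}.
\end{equation}
\end{proposition}

Up to normalisation, $K$ is the Mellin symbol that describes $T_\lambda$ at $\lambda=0$ in \cite{CDFMT}. The point is that the same symbol describes $T_\lambda$ exactly for $\lambda>0$.

\begin{proof}
The classical integral
\[
\int_0^\infty\frac{\sinh ts}{\sinh\frac{\pi s}{2}}\cos sy\,\ud s=\frac{\sin t\cos t}{\cosh^2y-\sin^2t}
\]
gives
\[
k(y):=\frac1\pi\int_0^\infty K(s)\cos sy\,\ud s=\frac{Q_1(\cosh y/\sin\omega)}{\pi\sin\omega\cos\omega}.
\]
Let $z_\pm:=\cosh(x\pm x')/\sin\omega$. The number $z$ in \eqref{eq:kernel} equals $(z_+z_--1)/(z_+-z_-)$, so that $\arcoth z=\arcoth z_--\arcoth z_+$. A primitive of $Q_1(\zeta)$ is $\frac12((\zeta^2-1)\arcoth\zeta-\zeta)$. It follows that
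\[
Q_1(z)=Q_1(z_-)+Q_1(z_+)-\frac2{z_+-z_-}\int_{z_-}^{z_+}Q_1(\zeta)\,\ud\zeta,
\]
that is,
\[
\cK(x,x')=k(x-x')+k(x+x')-\frac1{\sinh x\sinh x'}\int_{x-x'}^{x+x'}k(y)\sinh y\,\ud y .
\]
If $k(y)$ is replaced by $\cos sy$, an elementary integration turns the right-hand side into $2e_s(x)e_s(x')/(1+s^2)$. Hence
\[
\cK(x,x')=\frac2\pi\int_0^\infty K(s)\,e_s(x)\,e_s(x')\,\frac{\ud s}{1+s^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:symbol}
For real $s$, the quotient $K(s)/\Lambda$ is positive, continuous in $m$, and non-increasing in $m$. Moreover,
\begin{equation}\label{eq:P}
K(s)\leqslant\frac{\Lambda}{1+P(s)},\qquad P(s):=\frac4{15}s^2+\frac1{225}s^4 .
\end{equation}
In particular, $0\leqslant\cK\leqslant\Lambda<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:K},
\begin{equation}\label{eq:mean}
\frac{K(s)}{\Lambda}=\frac1{\shc\frac{\pi s}2}\;\frac{\int_0^\omega t\sin t\,\shc(ts)\,\ud t}{\int_0^\omega t\sin t\,\ud t}.
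\end{equation}
The last factor is the mean over $[0,\omega]$ of a non-decreasing function of $t$, so it is non-decreasing in $\omega$. Since $(\sin t)/t$ decreases, the mean can only grow when the weight $t\sin t$ is replaced by $t^2$. It is therefore at most
\[
B(s):=\sum_{n\geqslant0}\frac{3\,(6/5)^{2n}}{(2n+3)(2n+1)!}\,s^{2n}.
\]
Divide the coefficient of $s^{2n}$ in $(1+P)B$ by the corresponding coefficient in $\shc\frac{\pi s}2$. The result is
\[
\gamma_n=3\varkappa^n\Big(\frac1{2n+3}+\frac{10n}{27}+\frac{(2n+1)2n(2n-2)}{466.56}\Big),\qquad\varkappa:=\Big(\frac{12}{5\pi}\Big)^2<0.58362 .
\]
One has $\gamma_0=1$, and $\gamma_1,\dots,\gamma_6$ are smaller than $0.999$, $0.991$, $0.95$, $0.87$, $0.78$, $0.67$, respectively. For $n\geqslant6$ one has $\gamma_{n+1}/\gamma_n\leqslant\frac{21}{13}\varkappa<1$. Thus $(1+P)B\leqslant\shc\frac{\pi s}2$.
\end{proof}

\section{Uniform lower bound}\label{sec:lower}

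\begin{lemma}\label{lem:hardy}
One has $\cK\leqslant\frac{15}4(1-V)$ and $\cK\leqslant1-0.37\,V$.
\end{lemma}

\begin{proof}
Write $c=\cosh x$. For $w\in C_c^\infty(\R^+)$ and $p\in\R$, expand $\int|w'-pw/\sinh x|^2\,\ud x\geqslant0$. This gives the form inequality
\[
S\geqslant\frac{pc+2-p^2}{c^2-1}.
\]
The choice $p=1$ gives $1+S\geqslant(1-V)^{-1}$. The choice $p=\frac32$ gives $1+\frac4{15}S\geqslant(1-0.37\,V)^{-1}$, because
\[
(1.5c-0.25)(c-0.37)-\tfrac{15}4\cdot0.37\,(c^2-1)=0.1125c^2-0.805c+1.48>0 .
\]
By \eqref{eq:P}, $\cK\leqslant(1+\frac4{15}S)^{-1}\leqslant\frac{15}4(1+S)^{-1}$. Both claims follow, since inversion reverses the order of positive operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:hardy}, the operator $1-\cK-\varepsilon V$ is injective for $\varepsilon<0.37$. By Lemma \ref{lem:red}, every eigenvalue $-\lambda<-E_0$ then satisfies $\lambda\leqslant E_0/0.37^2<7.31\,E_0$.
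\end{proof}

\section{Absence of a third level}\label{sec:two}

The following inequality compares the difference operator $L-1$ with a differential operator.

\begin{lemma}\label{lem:key}
Let $v\in C_c^\infty(\R^+)$ and write $\widetilde v(s)=s(1+s^2)f(s)$. Then
\[
\int_0^\infty(\cosh x-1)\,|v|^2\,\ud x\;\geqslant\;\frac12\int_0^\infty(1+s^2)^2\,|f'(s)|^2\,\ud s .
\]
\end{lemma}

\begin{proof}
The function $f$ is entire, even, and rapidly decaying on horizontal strips. Set
\[
(\sD f)(s):=\frac{f(s+\frac\ii2)-f(s-\frac\ii2)}{\ii},\qquad\rho(s):=\Big(s^2+\frac14\Big)\Big(s^2+\frac94\Big).
\]
Since $\rho(s\pm\frac\ii2)=s(1+s^2)(s\pm2\ii)$, one has
\[
(L-1)\widetilde v=\frac{1+s^2}{2}\sum_\pm(s\pm2\ii)\big(f(s\pm\ii)-f(s)\big)=-\frac1{2s}\,\sD(\rho\,\sD f).
\]
On $\R$, the operator $\sD$ is the anti-symmetric Fourier multiplier $2\ii\sinh(y/2)$. Hence \eqref{eq:L} gives
\begin{equation}\label{eq:factor}
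\int_0^\infty(\cosh x-1)\,|v|^2\,\ud x=\frac12\int_0^\infty\rho\,|\sD f|^2\,\ud s .
\end{equation}

Convolution with $J(s):=\frac\pi2\sech^2(\pi s)$ is the Fourier multiplier $(y/2)/\sinh(y/2)$. Therefore $f'=J*\sD f$. As $\sD f$ is odd, this reads, for $s>0$,
\[
f'(s)=\int_0^\infty j(s,t)\,(\sD f)(t)\,\ud t,\qquad j(s,t):=J(s-t)-J(s+t)\geqslant0 .
\]
The same identity holds for $f_0(s)=(1+s^2)^{-1}$, for which $\sD f_0=-2s/\rho$. This gives the first of the formulas
\[
\int_0^\infty j(s,t)\,\frac{t}{\rho(t)}\,\ud t=\frac s{(1+s^2)^2},\qquad\int_0^\infty j(s,t)\,s\,\ud s=t .
\]
The second holds because $J$ is even and has integral one. By the Cauchy--Schwarz inequality and the first formula,
\[
(1+s^2)^2|f'(s)|^2\leqslant s\int_0^\infty j(s,t)\,\frac{\rho(t)}{t}\,|(\sD f)(t)|^2\,\ud t .
\]
Integrate in $s$, and use the second formula and \eqref{eq:factor}.
\end{proof}

\begin{proposition}\label{prop:two}
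For every $m>m^*$ one has $n_-\big(\Lambda(1-V)-\cK\big)\leqslant2$.
\end{proposition}

\begin{proof}
By \eqref{eq:P} it suffices to consider the bounded form
\[
\mathfrak q[w]:=\langle w,(1-V)w\rangle-\int_0^\infty\frac{|\widetilde w|^2}{1+P}\,\frac{\ud s}{1+s^2}.
\]
A three-dimensional subspace on which $\mathfrak q$ is negative definite could be approximated by one contained in $C_c^\infty(\R^+)$. So it is enough to prove that $\mathfrak q\geqslant0$ on a subspace of $C_c^\infty(\R^+)$ of codimension at most two.

Let $w\in C_c^\infty(\R^+)$, $v:=Vw$, and $g:=w-v=(\cosh x-1)v$. Then
\[
\langle w,(1-V)w\rangle=\langle v,g\rangle+\|g\|^2,\qquad\frac{|\widetilde v+\widetilde g|^2}{1+P}\leqslant\frac{|\widetilde v|^2}{P}+|\widetilde g|^2 .
\]
With $f$ as in Lemma \ref{lem:key}, we obtain
\[
2\mathfrak q[w]\geqslant\int_0^\infty\Big((1+s^2)^2|f'|^2-\frac{450\,(1+s^2)}{60+s^2}\,|f|^2\Big)\ud s=\int_0^\infty\big(|\psi'|^2-Q|\psi|^2\big)\,\ud\theta,
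\]
where $\psi(\theta):=(\cosh\theta)^{3/2}f(\sinh\theta)$ and
\[
Q(\theta):=\frac{450}{59+\cosh^2\theta}+\frac3{4\cosh^2\theta}-\frac94\leqslant6 .
\]
Let $\theta_0:=\frac12\ln40$, and impose the two linear conditions $\psi(\theta_0/3)=\psi(\theta_0)=0$.

On $[0,\theta_0/3]$ and on $[\theta_0/3,\theta_0]$, the Poincar\'e inequality holds with the constant $(3\pi/(2\theta_0))^2>6$. These two intervals therefore give a non-negative contribution.

For $\theta\geqslant\theta_0$ put $y:=e^{2\theta}/4$, so that $10\leqslant y\leqslant\cosh^2\theta$. Then
\[
Q(\theta)\leqslant\frac{450}{59+y}-2\leqslant\frac{240\,y}{(y+10)^2}-1=6\sech^2(\theta-\theta_0)-1 .
\]
The middle inequality is equivalent to $y^3-131y^2+6440y-39100\geqslant0$, and this cubic is increasing and positive at $y=10$. The equation $-\psi''+(1-6\sech^2t)\psi=0$ has the solution $\tanh t\sech t$, which is positive for $t>0$. Hence the contribution of $[\theta_0,+\infty)$ is non-negative as well.
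\end{proof}

\section{Counting lemmas}\label{sec:count}

By Lemma \ref{lem:hardy} there is a bounded operator $Z$ with $\cK^{1/2}=Z(1-V)^{1/2}$. Set $A:=ZZ^*$, and let $a_1(m)\geqslant a_2(m)\geqslant\cdots$ be its max-min values. The operators $ZZ^*$ and $Z^*Z$ are unitarily equivalent away from their kernels, and $(1-V)^{1/2}$ is injective with dense range. Thus, for $t>0$,
\begin{equation}\label{eq:an}
a_n(m)>t\quad\Longleftrightarrow\quad n_-\big(t(1-V)-\cK\big)\geqslant n .
\end{equation}

\begin{lemma}\label{lem:levels}\
\begin{itemize}
\item[(i)] $a_3(m)\leqslant\Lambda(m)$. In particular, the spectrum of $A$ above $\Lambda(m)$ is contained in $\{a_1(m),a_2(m)\}$.
\item[(ii)] The function $m\mapsto a_n(m)/\Lambda(m)$ is non-increasing.
\item[(iii)] The set $\{m>m^*: a_n(m)>1\}$ is open.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{eq:an}. Part (i) is Proposition \ref{prop:two}. Part (ii) follows from the monotonicity of $\cK/\Lambda$ in Lemma \ref{lem:symbol}. For (iii), note that $\langle w,\cK w\rangle$ is continuous in $m$. So negative definiteness of $1-V-\cK$ on a finite-dimensional subspace persists under small changes of $m$.
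\end{proof}

\begin{lemma}\label{lem:count}
The number of distinct eigenvalues of $H_\alpha$ below $-E_0$ equals the number of indices $n\in\{1,2\}$ with $a_n(m)>1$. Each of these eigenvalues has multiplicity three.
\end{lemma}

\begin{proof}
Let $R:=(1-\cK)^{-1/2}V(1-\cK)^{-1/2}$, so that
\[
1-\cK-\varepsilon V=(1-\cK)^{1/2}(1-\varepsilon R)(1-\cK)^{1/2}.
\]
The spectral subspace of $R$ for $(1,+\infty)$ has dimension $n_-(1-\cK-V)$. By \eqref{eq:an} this is the number of $n$ with $a_n(m)>1$, which is at most two by Lemma \ref{lem:levels}(i). By Lemma \ref{lem:red}, an eigenvalue $\tau>1$ of $R$ of multiplicity $k$ corresponds to the eigenvalue $-\tau^2E_0$ of $H_\alpha$, of multiplicity $3k$. All eigenvalues of $H_\alpha$ below $-E_0$ arise in this way.

It remains to exclude $k=2$. The operator $R$ is unitarily equivalent to $\sum_{n\geqslant0}V^{1/2}\cK^nV^{1/2}$. The latter improves positivity, because the kernel \eqref{eq:kernel} is strictly positive. If the top of its spectrum is an eigenvalue, then it is simple \cite[Theorem XIII.43]{RS}. Since the total multiplicity above $1$ is at most two, all eigenvalues of $R$ above $1$ are simple.
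\end{proof}

\section{Trial functions}\label{sec:trial}

We now construct approximate eigenvectors of $A$, with eigenvalue close to $1$, at two reference masses $\mI$ and $\mII$. They are defined by the following exact data.
\[
\begin{array}{c|ccccccc}
&\omega&\beta&\vartheta_0&c_2&c_3&c_4&c_5\\\hline
\mathrm{I}&1.0995&0.52&0.544&-0.22&1.07&0.45&0\\
\mathrm{II}&1.1894&0.44&0.16&-0.446&-0.489&-0.589&2.472
\end{array}
\]
To six decimals,
\begin{equation}\label{eq:ref}
\begin{aligned}
1/\mI&=8.172667,&\qquad\Lambda(\mI)&=0.691942,\\
1/\mII&=12.917072,&\Lambda(\mII)&=0.963783 .
\end{aligned}
\end{equation}
In each case let $\vartheta_n:=\vartheta_0+n\beta$ and
\[
h(s):=\sum_{n=1}^5\frac{c_n\sinh\beta s}{\cosh\beta s-\cos\vartheta_n},\qquad\text{with $c_1$ fixed by}\quad\sum_{n=1}^5\frac{c_n}{\cos\beta-\cos\vartheta_n}=0 .
\]
This condition says that $h(\pm\ii)=0$. It gives $c_1\approx-0.3009555$ in case I and $c_1\approx0.0525000$ in case II. Set
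\[
U:=Lh,\qquad\phi:=U-h,\qquad r:=KU-\phi .
\]
Explicitly,
\[
U(s)=\sum_{n=1}^5\frac{c_n}2\Big(\frac{\sinh\beta s+s^{-1}\sin\vartheta_{n-1}}{\cosh\beta s-\cos\vartheta_{n-1}}+\frac{\sinh\beta s-s^{-1}\sin\vartheta_{n+1}}{\cosh\beta s-\cos\vartheta_{n+1}}\Big).
\]
The singularity at $s=0$ is removable because $h(\pm\ii)=0$. The functions $h$, $U$, $\phi$, $r$ are odd and bounded on $\R$, and $\phi=O(e^{-\beta|s|})$. Since $2\beta>\delta$, the integrals
\[
I_k:=\int_0^\infty\Phi_k(s)\,\ud s,\qquad\Phi_k:=\frac{\phi^{2-k}\,r^k}{(1+s^2)K},\qquad k\in\{0,1,2\},
\]
are finite.

\begin{lemma}\label{lem:moments}
Let $\chi\in L^2(\R^+)$ be defined by $\widetilde\chi=\phi/\sqrt K$. Then
\[
\|\chi\|^2=I_0,\qquad\langle\chi,(A-1)\chi\rangle=I_1,\qquad\|(A-1)\chi\|^2=I_2 .
\]
\end{lemma}

\begin{proof}
Define $v,w\in L^2(\R^+)$ by $\widetilde v=h$ and $\widetilde w=U$. We claim that $w=v\cosh x$. Let $\varphi\in C_c^\infty(\R^+)$ and $g:=\widetilde\varphi$. The function $h$ is holomorphic and bounded on $|\mathrm{Im}\,s|\leqslant1$, and $h(0)=g(0)=0$. A shift of the contour therefore gives
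\[
\int_\R\frac{h(s)\,g(s\mp\ii)}{2s(s\mp\ii)}\,\ud s=\int_\R\frac{h(s\pm\ii)\,g(s)}{2s(s\pm\ii)}\,\ud s .
\]
Summing over the two signs and using \eqref{eq:L}, we get $\langle v,\varphi\cosh x\rangle=\langle w,\varphi\rangle$. This proves the claim.

Consequently $\cK^{1/2}\chi=w-v=(1-V)w$. Since $\cK^{1/2}=(1-V)^{1/2}Z^*$, it follows that $Z^*\chi=(1-V)^{1/2}w$, and hence $A\chi=\cK^{1/2}w$. Thus $((A-1)\chi)^\sim=r/\sqrt K$.
\end{proof}

Next we replace the integrals $I_k$ by finite sums. For $j\geqslant1$ let
\begin{equation}\label{eq:nodes}
\begin{aligned}
s_j&:=\frac13\sinh\frac j4,&\qquad W_j&:=\frac{\cosh(j/4)}{12\,(1+s_j^2)},\\
\chi_j&:=\sqrt{W_j/K(s_j)}\;\phi(s_j),&\varrho_j&:=\sqrt{W_j/K(s_j)}\;r(s_j).
\end{aligned}
\end{equation}

\begin{lemma}[Quadrature error]\label{lem:quad}
In both cases, and for $k\in\{0,1,2\}$,
\[
\Big|I_k-\sum_{j=1}^{22}\chi_j^{2-k}\varrho_j^k\Big|\leqslant4\cdot10^{-7}.
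\]
\end{lemma}

\begin{proof}
Let $d:=\frac65$. Let $\Omega$ be the image of the strip $|\mathrm{Im}\,\theta|\leqslant d$ under $s=\frac13\sinh\theta$, and let $\Gamma$ be the image of the line $\mathrm{Im}\,\theta=d$. In this proof we write $s=x+\ii y$.

\emph{Step 1: geometry.} On $\Omega$ one has $y^2\leqslant\frac19\sin^2d+x^2\tan^2d$, and $s^2+\frac19=\frac19\cosh^2\theta$ has argument in $[-2d,2d]$. For real $q$ with $|q|>\frac13$, these two facts give
\begin{equation}\label{eq:dist}
|s-\ii q|\geqslant\sqrt{q^2-\tfrac19}\;\cos d,\qquad|s^2+q^2|\geqslant(q^2-\tfrac19)\sin2d .
\end{equation}
On $\Gamma$ one has
\[
|s|^2=\frac{\sin^2d}9+\frac{x^2}{\cos^2d},\qquad|\ud s|\leqslant\frac{\ud x}{\cos d},\qquad|1+s^2|\geqslant\Big(\frac{x^2}{\cos^2d}+\frac89\Big)\cos d .
\]
Hence $1/|s|\leqslant3.22$ on $\Gamma$, and
\begin{equation}\label{eq:ints}
\begin{gathered}
\int_\Gamma\frac{|\ud s|}{|1+s^2|}\leqslant\frac{3\pi}{\sqrt8\cos d}<9.2,\\
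\int_\Gamma e^{-2\beta|x|}\cosh\delta x\,|\ud s|\leqslant\frac{4\beta}{(4\beta^2-\delta^2)\cos d}<7.8 .
\end{gathered}
\end{equation}

\emph{Step 2: the symbol.} By \eqref{eq:mean} and $|\shc(ts)|\leqslant\shc(tx)$, one has $|K(s)|\leqslant\shc\frac{\pi x}2/|\shc\frac{\pi s}2|$. For $s\in\Gamma$ with $|x|\geqslant0.2$, this is at most $|s|/|x|<3.2$. For $s\in\Gamma$ with $|x|\leqslant0.2$ one has $|\pi s/2|<1$, so that $|\shc\frac{\pi s}2|\geqslant\sin1$. Thus
\begin{equation}\label{eq:Kup}
|K|\leqslant3.2\quad\text{on }\Gamma .
\end{equation}
Next, $s^{-1}\tanh\omega s=\frac2\omega\sum_{n\geqslant0}(s^2+q_n^2)^{-1}$ with $q_n=(n+\frac12)\pi/\omega$. By \eqref{eq:dist}, on $\Omega$,
\[
|s^{-1}\tanh\omega s|\leqslant\tau:=\frac{3\tan(\omega/3)}{\sin2d}.
\]
Here $\tau<1.705$ and $\tan\omega>1.962$ in case I, while $\tau<1.860$ and $\tan\omega>2.493$ in case II. From \eqref{eq:K} we obtain, on $\Omega$,
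\begin{equation}\label{eq:Klow}
\begin{aligned}
\frac1{|(1+s^2)K|}&=\sin^2\omega\,\bigg|\frac{s^{-1}\tanh\omega s\,\cosh\delta s+s^{-1}\sinh\delta s}{\tan\omega-s^{-1}\tanh\omega s}\bigg|\\
&\leqslant\frac{(\tau+\delta)\sin^2\omega}{\tan\omega-\tau}\cosh\delta x\leqslant6.8\cosh\delta x .
\end{aligned}
\end{equation}

\emph{Step 3: the trial function.} With $h_\infty:=\sum_nc_n$, one has
\begin{equation}\label{eq:hexp}
h(s)-h_\infty=\sum_nc_n\sum_\pm\frac1{e^{\beta s\pm\ii\vartheta_n}-1}.
\end{equation}
For $\mathrm{Re}\,\zeta\geqslant0$ one has $|e^\zeta-1|\geqslant\frac2\pi\operatorname{dist}(\zeta,2\pi\ii\mathbb Z)$. Therefore
\[
\frac1{|e^\zeta-1|}=e^{-\mathrm{Re}\,\zeta}\,\Big|1+\frac1{e^\zeta-1}\Big|\leqslant e^{-\mathrm{Re}\,\zeta}\Big(1+\frac\pi{2\operatorname{dist}(\zeta,2\pi\ii\mathbb Z)}\Big).
\]
Note that $\vartheta_0>\beta/3$, and that $\vartheta_n<\pi$ whenever $c_n\neq0$. So \eqref{eq:dist} gives, for $s\in\Omega$ with $x\geqslant0$ and $l\in\{0,\pm1\}$,
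\[
|h(s+\ii l)-h_\infty|\leqslant2e^{-\beta x}\sum_n|c_n|\bigg(1+\frac\pi{2\cos d\,\sqrt{\vartheta_{n-1}^2-\beta^2/9}}\bigg)\leqslant41\,e^{-\beta x}.
\]
Indeed, the sum over $n$ is smaller than $9.4$ in case I and $20.4$ in case II. Now use $L1=1$, $|h_\infty|<1.001$, $1/|s|\leqslant3.22$, and oddness. This yields
\begin{equation}\label{eq:Uphi}
|U|\leqslant180,\qquad|\phi|\leqslant215\,e^{-\beta|x|}\qquad\text{on }\Gamma .
\end{equation}

\emph{Step 4: the trapezoidal rule.} By the preceding steps, $\Phi_k$ is holomorphic on $\Omega$ and is $O(|s|^{-2})$ at infinity in $\Omega$. Moreover,
\[
|\Phi_k|\leqslant\frac{|K||U|^2+2|U||\phi|+|\phi|^2/|K|}{|1+s^2|}.
\]
By \eqref{eq:ints}, \eqref{eq:Kup}, \eqref{eq:Klow}, and \eqref{eq:Uphi},
\[
N:=\int_\Gamma|\Phi_k|\,|\ud s|\leqslant9.2\,(3.2\cdot180^2+2\cdot180\cdot215)+6.8\cdot7.8\cdot215^2<4.2\cdot10^6 .
\]
The function $F(\theta):=\frac13\Phi_k(\frac13\sinh\theta)\cosh\theta$ is even, real on $\R$, and zero at $\theta=0$. Shifting the contour gives $|\int_\R F(\theta)e^{\ii t\theta}\,\ud\theta|\leqslant Ne^{-d|t|}$. Poisson summation with step $\frac14$, as in the standard estimate \cite[Sec.~5]{TW}, then gives
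\[
\Big|I_k-\sum_{j\geqslant1}\chi_j^{2-k}\varrho_j^k\Big|\leqslant\frac N{e^{8\pi d}-1}<3.4\cdot10^{-7}.
\]

\emph{Step 5: truncation.} For real $s\geqslant s_{23}>52$, formulas \eqref{eq:K} and \eqref{eq:hexp} give
\[
s^{-1}e^{-\delta s}\leqslant K\leqslant e^{-\delta s},\qquad|U|\leqslant2,\qquad|\phi|\leqslant17\,e^{-\beta s}.
\]
Also $W_j\leqslant1/s_j$. For $j\geqslant23$ the $j$-th term is therefore at most
\[
2W_j\,(KU^2+\phi^2/K)(s_j)\leqslant8s_j^{-1}e^{-\delta s_j}+578\,e^{-(2\beta-\delta)s_j}.
\]
These bounds sum to less than $10^{-8}$.
\end{proof}

The numbers \eqref{eq:nodes} are values of the elementary functions written above, and they are listed in Table \ref{tab}. For instance, at $s_{10}\approx2.0167348$ in case II one finds $K\approx0.433741$, $h\approx0.059343$, and $U\approx0.104718$. Hence $\phi\approx0.045375$ and $r\approx4.5\cdot10^{-5}$ there.

\begin{table}[ht]
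\[
\begin{array}{r|r|rr|rr}
&&\multicolumn{2}{c|}{\text{case I}}&\multicolumn{2}{c}{\text{case II}}\\
j&s_j&10^4\chi_j&10^6\varrho_j&10^4\chi_j&10^6\varrho_j\\\hline
1&0.084&51&17&-373&3\\
2&0.174&108&36&-682&5\\
3&0.274&178&59&-882&5\\
4&0.392&266&87&-959&3\\
5&0.534&376&117&-920&0\\
6&0.710&504&140&-786&-2\\
7&0.930&641&134&-576&-2\\
8&1.209&764&63&-316&6\\
9&1.564&845&-90&-36&18\\
10&2.017&859&-245&219&22\\
11&2.596&792&-222&404&0\\
12&3.339&657&50&488&-25\\
13&4.292&487&299&469&-3\\
14&5.514&322&201&377&31\\
15&7.083&190&-131&258&1\\
16&9.097&99&-329&151&-39\\
17&11.682&44&-275&75&0\\
18&15.001&16&-127&31&70\\
19&19.263&5&-30&10&88\\
20&24.734&1&-1&2&56\\
21&31.760&0&2&0&21\\
22&40.781&0&0&0&4
\end{array}
\]
\caption{The values \eqref{eq:nodes}, rounded. Below we allow an error of $10^{-4}$ in each $\chi_j$ and of $2\cdot10^{-6}$ in each $\varrho_j$.}\label{tab}
\end{table}

\begin{proposition}\label{prop:trial}
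Let $\eta:=\langle\chi,A\chi\rangle/\|\chi\|^2$ and $\Delta:=\|(A-\eta)\chi\|/\|\chi\|$. Then
\[
\begin{array}{lll}
-6\cdot10^{-5}\leqslant\eta-1\leqslant4\cdot10^{-5},\quad&\Delta^2\leqslant2.2\cdot10^{-5}\quad&\text{in case I},\\[2pt]
-6.3\cdot10^{-5}\leqslant\eta-1\leqslant2\cdot10^{-5},\quad&\Delta^2\leqslant8.4\cdot10^{-6}&\text{in case II}.
\end{array}
\]
\end{proposition}

\begin{proof}
The tabulated values give the following sums.
\[
\begin{array}{c|ccccc}
&\sum\chi_j^2&\sum\chi_j\varrho_j&\sum\varrho_j^2&\sum|\chi_j|&\sum|\varrho_j|\\\hline
\mathrm{I}&0.04406&-3.91\cdot10^{-7}&5.36\cdot10^{-7}&0.7205&2.655\cdot10^{-3}\\
\mathrm{II}&0.05106&-1.121\cdot10^{-6}&2.03\cdot10^{-8}&0.8014&4.04\cdot10^{-4}
\end{array}
\]
The last two columns control the effect of rounding. Including this effect and the error from Lemma \ref{lem:quad}, we get
\[
\begin{array}{llll}
I_0\geqslant0.0439,\ \ &-2.51\leqslant10^6I_1\leqslant1.73,\ \ &I_2\leqslant9.5\cdot10^{-7}\ \ &\text{in case I},\\[2pt]
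I_0\geqslant0.0508,&-3.18\leqslant10^6I_1\leqslant0.94,&I_2\leqslant4.23\cdot10^{-7}&\text{in case II}.
\end{array}
\]
By Lemma \ref{lem:moments}, $\eta-1=I_1/I_0$ and $\Delta^2\leqslant I_2/I_0$.
\end{proof}

\section{The critical masses}\label{sec:crit}

We use the Kato--Temple argument \cite{Kato} in the following form. If $t_1<\eta<t_2$, then
\begin{equation}\label{eq:kato}
\Delta^2<(\eta-t_1)(t_2-\eta)\quad\Longrightarrow\quad\sigma(A)\cap(t_1,t_2)\neq\emptyset .
\end{equation}
Indeed, the hypothesis says that $\langle\chi,(A-t_1)(A-t_2)\chi\rangle<0$.

\begin{proposition}\label{prop:encl}
One has
\begin{gather*}
1-6\cdot10^{-5}\leqslant a_1(\mI)<1+1.3\cdot10^{-4},\\
1-9\cdot10^{-5}<a_2(\mII)<1+2.6\cdot10^{-4}.
\end{gather*}
\end{proposition}

\begin{proof}
In case I we have $a_1(\mI)\geqslant\eta$, which gives the first lower bound. By Lemma \ref{lem:levels}(ii) and \eqref{eq:ref},
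\[
a_1(\mII)\geqslant a_1(\mI)\,\frac{\Lambda(\mII)}{\Lambda(\mI)}>1.39 .
\]
By Lemma \ref{lem:levels}(i), at $m=\mII$ the only possible point of $\sigma(A)$ in $(\Lambda(\mII),1.39)$ is $a_2(\mII)$. Apply \eqref{eq:kato} in case II to the two intervals
\[
\big(\Lambda(\mII),\,1+2.6\cdot10^{-4}\big)\qquad\text{and}\qquad\big(1-9\cdot10^{-5},\,1.39\big).
\]
By Proposition \ref{prop:trial}, the product $(\eta-t_1)(t_2-\eta)$ is at least $0.036\cdot2.4\cdot10^{-4}$ for the first interval and at least $2.7\cdot10^{-5}\cdot0.38$ for the second. Both numbers exceed $8.4\cdot10^{-6}$. So both intervals contain $a_2(\mII)$.

Using Lemma \ref{lem:levels}(ii) once more,
\[
a_2(\mI)\leqslant a_2(\mII)\,\frac{\Lambda(\mI)}{\Lambda(\mII)}<0.72 .
\]
Thus, at $m=\mI$, the only point of $\sigma(A)$ above $0.72$ is $a_1(\mI)$. Apply \eqref{eq:kato} in case I to the interval $(0.72,\,1+1.3\cdot10^{-4})$. The product is at least $0.279\cdot9\cdot10^{-5}>2.2\cdot10^{-5}$, which gives the remaining upper bound.
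\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\in\{1,2\}$ let $\mathcal M_n:=\{m>m^*:a_n(m)>1\}$. These sets do not depend on $\alpha$. By Lemma \ref{lem:levels}, $a_n$ is non-increasing and $\mathcal M_n$ is open. Hence $\mathcal M_n$ is either empty or an open interval $(m^*,m_n)$.

To six decimals,
\begin{align*}
\frac{\Lambda(1/8.171)}{\Lambda(\mI)}&=0.999850,&\frac{\Lambda(1/8.174)}{\Lambda(\mI)}&=1.000120,\\
\frac{\Lambda(1/12.912)}{\Lambda(\mII)}&=0.999721,&\frac{\Lambda(1/12.919)}{\Lambda(\mII)}&=1.000106 .
\end{align*}
Combine these values with Proposition \ref{prop:encl} and Lemma \ref{lem:levels}(ii). The right column gives $a_1(1/8.174)>1$ and $a_2(1/12.919)>1$. The left column, together with the continuity of $\Lambda$, gives $a_1<1$ in a neighbourhood of $m=1/8.171$ and $a_2<1$ in a neighbourhood of $m=1/12.912$.

Therefore $\mathcal M_n=(m^*,m_n)$, with $m_1$ and $m_2$ as in \eqref{eq:encl}. Statements (i)--(iii) and the multiplicities now follow from Lemma \ref{lem:count}.
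\end{pro%
of}

\begin{thebibliography}{99}

\bibitem{BMO} S.~Becker, A.~Michelangeli, and A.~Ottolini, \emph{Spectral analysis of the 2+1 fermionic trimer with contact interactions}, Math. Phys. Anal. Geom. 21 (2018), 35; arXiv:1712.10209.

\bibitem{CDFMT} M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli, and A.~Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. 24 (2012), 1250017.

\bibitem{ENU} S.~Endo, P.~Naidon, and M.~Ueda, \emph{Universal physics of 2+1 particles with non-zero angular momentum}, Few-Body Syst. 51 (2011), 207--217.

\bibitem{GME} A.~O. Gogolin, C.~Mora, and R.~Egger, \emph{Analytical solution of the bosonic three-body problem}, Phys. Rev. Lett. 100 (2008), 140404.

\bibitem{KM07} O.~I. Kartavtsev and A.~V. Malykh, \emph{Low-energy three-body dynamics in binary quantum gases}, J. Phys. B 40 (2007), 1429.

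\bibitem{KM22} O.~I. Kartavtsev and A.~V. Malykh, \emph{Mass-ratio condition for non-binding of three two-component particles with contact interactions}, arXiv:2205.01245 (2022).

\bibitem{Kato} T.~Kato, \emph{On the upper and lower bounds of eigenvalues}, J. Phys. Soc. Japan 4 (1949), 334--339.

\bibitem{Koo} T.~H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in Special Functions: Group Theoretical Aspects and Applications, Reidel, Dordrecht, 1984, 1--85.

\bibitem{MOG} J.~H. Macek, S.~Yu. Ovchinnikov, and G.~Gasaneo, \emph{Exact solution for three particles interacting via zero-range potentials}, Phys. Rev. A 73 (2006), 032704.

\bibitem{MS} A.~Michelangeli and C.~Schmidbauer, \emph{Binding properties of the (2+1)-fermion system with zero-range interspecies interaction}, Phys. Rev. A 87 (2013), 053601.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

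\bibitem{TW} L.~N. Trefethen and J.~A.~C. Weideman, \emph{The exponentially convergent trapezoidal rule}, SIAM Rev. 56 (2014), 385--458.

\end{thebibliography}

\end{document}
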